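\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dv}{div}

\title{Dimension-free stability of Brenier maps onto log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

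\begin{document}

\begin{abstract}
Let $T_\nu$ be the Brenier map from the standard Gaussian measure $\gamma$ on
$\R^n$ to $\nu$. We prove that if $\nu_0$ and $\nu_1$ are log-concave, $\nu_0$ is
isotropic, and $J=\KL(\nu_0\|\nu_1)+\KL(\nu_1\|\nu_0)\le1$, then
\[
  \|T_{\nu_0}-T_{\nu_1}\|_{L^2(\gamma)}\le C\sqrt{J}
\]
with an absolute constant $C$. The targets need not be smooth or uniformly
log-concave. For convex bodies the same bound holds with the deficit in
Minkowski's first inequality in place of $J$. Both exponents are optimal, and
there is no dimension-free bound in terms of the Wasserstein distance.
\end{abstract}

\maketitle

\section{Introduction}

The stability problem in optimal transport asks how far the optimal map can move
when its target is perturbed. Fix a probability density $\mu$ on $\R^n$ with
finite second moment. Brenier \cite{Bre} showed that every probability measure
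$\nu$ with finite second moment is the image of $\mu$ under a unique gradient of a
convex function, which we call $T_\nu$, and that $T_\nu\in L^2(\mu)$ depends
continuously on $\nu$. A modulus of continuity is needed whenever the map is
computed from an approximate target, as in numerical analysis and statistics, and
whenever $\nu\mapsto T_\nu$ is used to embed measures into a Hilbert space. In
high dimension one also needs the modulus to be independent of $n$.

Throughout the paper the source has the form
\begin{equation}\label{eq:source}
  \dd\mu=e^{-V}\dd x,\qquad V\in C^\infty(\R^n),\qquad
  \kappa\,\Id\preceq\nabla^2V\preceq\beta\,\Id,\qquad \kappa>0.
\end{equation}
The main example is the standard Gaussian measure $\gamma$, for which
$\kappa=\beta=1$. The targets are log-concave. For such a measure $\nu$ we put
$\sigma(\nu)=\|\Cov(\nu)\|_{\mathrm{op}}^{1/2}$, and we let $C_P(\nu)$ be the
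least constant with $\Var_\nu f\le C_P(\nu)\int|\nabla f|^2\dd\nu$ for all locally
Lipschitz $f$. The Kannan--Lov\'asz--Simonovits conjecture, now a theorem of
Bizeul, Klartag and Lehec \cite{BKL}, Song and Zhang \cite{SZ}, and
Balasubramanian and Kasiviswanathan \cite{BK}, states that
\begin{equation}\label{eq:kls}
  C_P(\nu)\le C\,\sigma(\nu)^2
  \qquad\text{for every log-concave probability measure }\nu.
\end{equation}
We write $\KL$ for relative entropy and
$J(\nu_0,\nu_1)=\KL(\nu_0\|\nu_1)+\KL(\nu_1\|\nu_0)$.

Earlier stability results are of two kinds. For general targets, H\"older
estimates in Wasserstein distance were proved by Berman \cite{Ber}, M\'erigot,
Delalande and Chazal \cite{MDC}, and Delalande and M\'erigot \cite{DM}. The sharp
exponent in $W_2$ is $1/3$; see Letrouit and Manole \cite{LM}. Better exponents
are known under uniform curvature assumptions. Gigli \cite{Gig} obtained the
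exponent $1/2$ when one of the maps is Lipschitz, and Manole, Balakrishnan,
Niles-Weed and Wasserman \cite{MBNW} obtained the exponent $1$ when it is
bi-Lipschitz. The result closest to ours is the following form of Talagrand's
inequality, see \cite[Section~9.4]{AGS} and \cite{Kol13}: if $\nu_0=e^{-U}\dd y$
with $\nabla^2U\succeq m\,\Id$, then
\begin{equation}\label{eq:classical}
  \|T_{\nu_0}-T_{\nu_1}\|_{L^2(\mu)}^2\le\frac2m\KL(\nu_1\|\nu_0).
\end{equation}
This is dimension-free, but it says nothing when $m=0$. In that case the map need
not be Lipschitz: for the map from $\gamma$ to a product of exponential laws,
$\|DT\|_{\mathrm{op}}$ is unbounded, and is of order $\sqrt{\log n}$ at a typical
point. We show that the covariance can take the place of the curvature.

\begin{theorem}\label{thm:entropy}
Let $\nu_0,\nu_1$ be log-concave probability measures on $\R^n$ with
$J=J(\nu_0,\nu_1)<\infty$. Then
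\[
  \|T_{\nu_0}-T_{\nu_1}\|_{L^2(\mu)}
  \le C\sqrt{\beta/\kappa}\;\sigma(\nu_0)\,\sqrt J\,(1+J).
\]
\end{theorem}

Two translates of $N(0,\sigma^2\Id)$ satisfy
$\|T_{\nu_0}-T_{\nu_1}\|_{L^2(\mu)}=\sigma\sqrt J$, so for $J\le1$ the dependence
on $\sigma$ and $J$ is optimal.

Uniform measures on distinct convex bodies have $J=\infty$, and they call for a
different distance. For convex bodies $K,L\subset\R^n$ with nonempty interior, let
$V_1(K,L)$ be the mixed volume of $n-1$ copies of $K$ and one copy of $L$, and set
\[
  \delta(K,L)=n\left(\frac{V_1(K,L)}{|K|}+\frac{V_1(L,K)}{|L|}-2\right).
\]
Minkowski's first inequality shows that $\delta(K,L)\ge0$, with equality only for
translates. We identify a body with its uniform probability measure.

\begin{theorem}\label{thm:bodies}
If $K$ and $L$ have the same barycenter, then
\[
  \|T_K-T_L\|_{L^2(\mu)}
  \le\sigma(K)\left(\exp\Bigl(C\sqrt{(\beta/\kappa)\,\delta(K,L)}\Bigr)-1\right).
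\]
\end{theorem}

For $\mu=\gamma$ and $\delta\le1$ the right side is at most
$C\sigma(K)\sqrt\delta$. This is again optimal: if $K$ is isotropic and $L=rK$,
then the left side is $\sqrt n\,|r-1|$ and $\delta=n(r-1)^2/r$. Since
$W_2(K,L)\le\|T_K-T_L\|_{L^2(\mu)}$, Theorem~\ref{thm:bodies} is related to the
stability estimates for the Brunn--Minkowski inequality of Eldan and Klartag
\cite{EK}. Those estimates provide some good coupling of $K$ and $L$, whereas here
the coupling is prescribed.

The Wasserstein distance cannot replace $J$ in Theorem~\ref{thm:entropy}, whatever
modulus one allows.

\begin{proposition}\label{prop:w2}
For every $\varepsilon>0$ there are $n$ and log-concave probability measures
$\nu_0,\nu_1$ on $\R^n$ with $\sigma(\nu_0),\sigma(\nu_1)\le2$ such that
$W_2(\nu_0,\nu_1)\le\varepsilon$, while the Brenier maps from $\gamma$ satisfy
$\|T_{\nu_0}-T_{\nu_1}\|_{L^2(\gamma)}\ge1$.
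\end{proposition}

Gaussian smoothing removes this obstruction. If $\gamma_s=N(0,s\,\Id)$, convexity
of relative entropy gives
$J(\nu_0*\gamma_s,\nu_1*\gamma_s)\le W_2(\nu_0,\nu_1)^2/s$. Hence, for log-concave
$\nu_0,\nu_1$ with $W_2(\nu_0,\nu_1)^2\le s$,
\[
  \|T_{\nu_0*\gamma_s}-T_{\nu_1*\gamma_s}\|_{L^2(\mu)}
  \le C\sqrt{\beta/\kappa}\,\sqrt{1+\sigma(\nu_0)^2/s}\;W_2(\nu_0,\nu_1).
\]

Some questions are left open. We do not prove Theorem~\ref{thm:entropy} with a
single relative entropy, as in \eqref{eq:classical}, or with the squared Hellinger
distance. We do not treat sources that are merely log-concave, and we do not claim
that the growth of our bounds for large $J$ or $\delta$ is sharp.

Both theorems come from one weighted Poincar\'e inequality for vector fields. Call
$\nu$ \emph{regular} if $\nu=e^{-U}\dd y$ with $U$ smooth and
$m\,\Id\preceq\nabla^2U\preceq M\,\Id$ for some $0<m\le M<\infty$. For regular
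$\nu$ the map $T_\nu$ is a smooth diffeomorphism, and its Jacobian is bounded
above and below (Lemma~\ref{lem:regular}). The numbers $m$ and $M$ do not appear
in any final estimate.

\begin{theorem}\label{thm:key}
Let $\nu$ be regular and let $H=DT_\nu$. Every $u\in W^{1,2}(\mu;\R^n)$ satisfies
\begin{equation}\label{eq:key}
  \E_\mu|u-\E_\mu u|^2\le
  9\,\frac\beta\kappa\,C_P(\nu)\;\E_\mu\bigl|H^{-1/2}\,Du\,H^{-1/2}\bigr|^2,
\end{equation}
where the norm on the right is the Hilbert--Schmidt norm.
\end{theorem}

If $H$ were bounded by a constant, \eqref{eq:key} would follow from the Poincar\'e
inequality for $\mu$. The content of the theorem is that the large eigenvalues of
$H$ cost nothing. We deduce Theorems~\ref{thm:entropy} and~\ref{thm:bodies} now,
and prove Theorem~\ref{thm:key} in Section~\ref{sec:key}.

For positive definite matrices $H,H'$, let $r_1,\dots,r_n$ be the eigenvalues of
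$H^{-1/2}H'H^{-1/2}$, and put
\[
  \sd(H,H')=\log\frac{\det\frac12(H+H')}{\sqrt{\det H\det H'}}
  =\frac12\sum_{i=1}^n\log\left(1+\frac{(r_i-1)^2}{4r_i}\right).
\]
We write $u^\circ=u-\E_\mu u$, and $\|\cdot\|$ for the norm of $L^2(\mu)$.

\begin{lemma}\label{lem:path}
Let $(\nu_t)_{t\in[t_0,t_1]}$ be regular with common bounds $m,M$, and put
$T_t=T_{\nu_t}$, $H_t=DT_t$. Suppose that $a:[t_0,t_1]\to\R$ is nondecreasing and
\begin{equation}\label{eq:path}
  8\,\E_\mu\,\sd(H_s,H_t)\le(t-s)\bigl(a(t)-a(s)\bigr)\qquad(s<t).
\end{equation}
Then $t\mapsto T_t^\circ$ is absolutely continuous in $L^2(\mu)$, and for almost
every $t$,
\[
  \Bigl\|\frac{\mathrm d}{\mathrm dt}T_t^\circ\Bigr\|
  \le C\sqrt{\beta/\kappa}\;\sigma(\nu_t)\sqrt{a'(t)}.
\]
\end{lemma}

\begin{proof}
The eigenvalues of all the $H_t$ lie in one compact subset of $(0,\infty)$, so
$|H_s-H_t|^2\le B\,\sd(H_s,H_t)$ pointwise, with $B=B(\kappa,\beta,m,M)$. By
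\eqref{eq:path} and the Poincar\'e inequality for $\mu$,
\[
  \|T_t^\circ-T_s^\circ\|_{W^{1,2}(\mu)}\le B'\sqrt{(t-s)(a(t)-a(s))}.
\]
Summing over disjoint intervals with Cauchy--Schwarz shows that the curve is
absolutely continuous in the Hilbert space $W^{1,2}(\mu;\R^n)$. It is therefore
differentiable almost everywhere.

Fix $t$ at which both the curve and $a$ are differentiable, and let $u$ be the
derivative of the curve. Along some sequence $s\to t$ we have
$(H_s-H_t)/(s-t)\to Du$ almost everywhere, and hence
\[
  \frac{8\,\sd(H_s,H_t)}{(s-t)^2}\longrightarrow
  \bigl|H_t^{-1/2}\,Du\,H_t^{-1/2}\bigr|^2\qquad\text{almost everywhere.}
\]
By Fatou's lemma and \eqref{eq:path}, the limit has expectation at most $a'(t)$.
As $\E_\mu u=0$, Theorem~\ref{thm:key} and \eqref{eq:kls} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By Lemma~\ref{lem:approx} we may take $\nu_i=e^{-U_i}\dd y$ regular, with common
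bounds $m,M$. Put $T_i=T_{\nu_i}$ and $H_i=DT_i$. We first recall the classical
lower bound for relative entropy \cite{Kol13}. The change of variables formula
gives $U_i(T_i)=V+\log\det H_i$, so
\[
  \KL(\nu_1\|\nu_0)=\E_\mu\bigl[U_0(T_1)-U_0(T_0)-\log\det(H_0^{-1}H_1)\bigr].
\]
Convexity of $U_0$ and integration by parts with respect to $\nu_0$ give
\[
  \E_\mu\bigl[U_0(T_1)-U_0(T_0)\bigr]\ge\E_\mu\ip{\nabla U_0(T_0)}{T_1-T_0}
  =\E_\mu\Tr(H_0^{-1}H_1-\Id).
\]
Add the same estimate with the indices exchanged. The determinants cancel, and
\begin{equation}\label{eq:Jd}
  J(\nu_0,\nu_1)\ge\E_\mu\sum_i\frac{(r_i-1)^2}{r_i}\ge8\,\E_\mu\,\sd(H_0,H_1).
\end{equation}

Now define
\[
  \Psi(t)=\log\int e^{-(1-t)U_0-tU_1}\dd y,\qquad
  \dd\nu_t=e^{-(1-t)U_0-tU_1-\Psi(t)}\dd y,\qquad 0\le t\le1.
\]
These measures are regular with bounds $m,M$. Moreover
$\Psi''(t)=\Var_{\nu_t}(U_0-U_1)$ and
$J(\nu_s,\nu_t)=(t-s)(\Psi'(t)-\Psi'(s))$. Thus \eqref{eq:Jd}, applied to $\nu_s$
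and $\nu_t$, gives \eqref{eq:path} with $a=\Psi'$. The barycenter $b_t$ of $\nu_t$
satisfies $b_t'=\Cov_{\nu_t}(y,U_0-U_1)$, so
$|b_t'|\le\sigma(\nu_t)\sqrt{\Psi''(t)}$. Together with Lemma~\ref{lem:path} and
$\int_0^1\Psi''=J$, this yields
\[
  \|T_1-T_0\|\le C\sqrt{\beta/\kappa}\int_0^1\sigma(\nu_t)\sqrt{\Psi''(t)}\dd t
  \le C\sqrt{\beta/\kappa}\,\sqrt J\,\sup_t\sigma(\nu_t).
\]

It remains to bound the covariance along the path. We use two standard
consequences of Borell's lemma \cite[Chapter~2]{BGVV}: a real log-concave variable
$Z$ with standard deviation $v>0$ satisfies $\E e^{|Z-\E Z|/(Cv)}\le2$, and
$v\le C\,\E|Z-z|$ for every $z\in\R$. Since $\Psi$ is convex and $\Psi(0)=0$, we
have $\KL(\nu_t\|\nu_0)=t\Psi'(t)-\Psi(t)\le J$. For a unit vector $\theta$, the
entropy inequality then gives
\[
  \E_{\nu_t}|\ip{y-b_0}{\theta}|\le C\sigma(\nu_0)(J+\log2).
\]
As $\nu_t$ is log-concave, $\sigma(\nu_t)\le C\sigma(\nu_0)(1+J)$.
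\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bodies}]
Let $U_t(y)$ be jointly convex in $(t,y)\in[0,1]\times\R^n$, put
$\Psi(t)=\log\int e^{-U_t}\dd y$, and suppose that the measures
$\nu_t=e^{-U_t-\Psi(t)}\dd y$ are regular with common bounds. By Pr\'ekopa's
theorem $\Psi$ is concave. We follow the transport proof of the
Pr\'ekopa--Leindler inequality \cite{McC}. For $s<t$, change variables by the
diffeomorphism $\frac12(T_s+T_t)$ and use joint convexity:
\begin{align*}
  e^{\Psi((s+t)/2)}
  &\ge\int e^{-\frac12U_s(T_s)-\frac12U_t(T_t)}\det\frac{H_s+H_t}2\dd x\\
  &=e^{\frac12\Psi(s)+\frac12\Psi(t)}\,\E_\mu e^{\sd(H_s,H_t)}.
\end{align*}
Let $\Psi'$ denote the right derivative. For $0<s<t<1$, Jensen's inequality and
concavity give
\[
  \E_\mu\,\sd(H_s,H_t)\le\Psi\Bigl(\frac{s+t}2\Bigr)-\frac{\Psi(s)+\Psi(t)}2
  \le\frac{t-s}4\bigl(\Psi'(s)-\Psi'(t)\bigr).
\]
So \eqref{eq:path} holds with $a=-2\Psi'$ on every $[t_0,t_1]\subset(0,1)$. The
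function $\rho(t)=\sigma(\nu_{t_0})+\|T_t^\circ-T_{t_0}^\circ\|$ dominates
$\sigma(\nu_t)$ by the triangle inequality. Lemma~\ref{lem:path} therefore gives
$\rho'\le C\sqrt{\beta/\kappa}\,\sqrt{a'}\,\rho$ almost everywhere. Since
$\int_{t_0}^{t_1}\sqrt{a'}\le\sqrt{a(t_1)-a(t_0)}$, Gr\"onwall's lemma implies
\begin{equation}\label{eq:gronwall}
  \|T_{t_1}^\circ-T_{t_0}^\circ\|\le\sigma(\nu_{t_0})
  \left(\exp\Bigl(C\sqrt{(\beta/\kappa)(\Psi'(t_0)-\Psi'(t_1))}\Bigr)-1\right).
\end{equation}

By Lemma~\ref{lem:bodies}, the inequality \eqref{eq:gronwall} remains true when
$\nu_t$ is uniform on $K_t=(1-t)K+tL$ and $\Psi(t)=\log|K_t|$. In this case
\[
  \Psi'(0)=n\left(\frac{V_1(K,L)}{|K|}-1\right),\qquad
  \Psi'(1)=n\left(1-\frac{V_1(L,K)}{|L|}\right),
\]
whose difference is $\delta(K,L)$. Let $t_0\to0$ and $t_1\to1$, using
Lemma~\ref{lem:continuity}. The barycenters agree, so
$T_K^\circ-T_L^\circ=T_K-T_L$.
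\end{proof}

\subsection{Notation}
The letter $C$ stands for an absolute constant whose value may vary. For vectors
and matrices, $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm. In
Section~\ref{sec:key}, $\E$ means $\E_\mu$, and matrix fields are paired by
$(F,G)=\E\Tr(F^{\mathsf T}G)$. We write $\bar F=\E F$ and $F^\circ=F-\bar F$.
Differential operators act on vector and matrix fields entry by entry. The
symmetrized product is $H*F=\frac12(HF+FH)$. For symmetric $H,F,G$ one has
$(H*F,G)=(HF,G)=(F,H*G)$. Subscripts on $\phi$, $U$ and $V$ in
Section~\ref{sec:key} denote partial derivatives, and repeated coordinate indices
are summed.

\subsection{Attribution}
The Hessian metric of a transport map and its Bochner formula were studied by
Kolesnikov \cite{Kol14}. For moment maps, Letwin \cite{Let} and Chen and Klartag
\cite{CK} obtained dimension-free $L^2$ bounds on the Hessian from the twice
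differentiated Monge--Amp\`ere equation and the symmetry of third derivatives. We
use the same two ingredients in Lemma~\ref{lem:MA}. The scheme of
Section~\ref{sec:extremizer}, with symmetric matrix fields, a matrix Kato
inequality, an extremizer and a final duality step, is due to E.~Milman
\cite{Mil}, also for moment maps.

Milman's argument uses the constant lower curvature bound of the moment metric,
which has no analogue for a general Brenier map. Here the curvature of the
\emph{source} produces the Euclidean Dirichlet form of the \emph{target}. The
Poincar\'e inequality for the target then forces the extremizer to be nearly
constant.

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

Dilating the source or the target does not affect \eqref{eq:key}. We may thus
assume that
\[
  \kappa=1,\qquad\beta\ge1,\qquad C_P(\nu)=1.
\]
Write $\nu=e^{-U}\dd y$, $T=T_\nu=\nabla\phi$ and $H=\nabla^2\phi$, with inverse
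$(H^{ij})$.

\subsection{The Hessian metric}
Equip the source with the Riemannian metric $g=H$. Let $D_1,\dots,D_n$ be the
derivatives along a $g$-orthonormal frame, so that
$\sum_a(D_af)^2=H^{ij}\partial_if\,\partial_jf$. For a symmetric matrix $B$ put
$|B|_g^2=\Tr(H^{-1}BH^{-1}B)$. The weighted Laplacian is
\[
  \cL f=-\dv_\mu(H^{-1}\nabla f),\qquad
  \dv_\mu\eta=\dv\eta-\ip{\nabla V}{\eta}.
\]
The map $T$ sends $\mu$ to $\nu$ and the vector field $H^{-1}\nabla f$ to
$\nabla f\circ T^{-1}$. Computing the divergence in the target coordinates gives
\begin{equation}\label{eq:L}
  \cL f=-H^{ij}\partial_{ij}f+\ip{\nabla U(T)}{\nabla f}.
\end{equation}
By Lemma~\ref{lem:regular}, $\cL$ is self-adjoint and nonnegative,
$C_c^\infty$ is a core, and every centered function in $L^2(\mu)$ is in its range.

Three energies will be used. For a scalar, vector or matrix field $G$, let
\[
  \cE(G)=\E\sum_a|D_aG|^2,\qquad
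  \cD(G)=\int|\nabla(G\circ T^{-1})|^2\dd\nu,
\]
and for a vector or matrix field let
\[
  \cE_H(G)=\E\sum_a|H^{1/2}D_aG|^2.
\]
For a scalar $f$ we have $\cD(f)=\E|H^{-1}\nabla f|^2$. The normalization
$C_P(\nu)=1$ says that
\begin{equation}\label{eq:poincare}
  \|G^\circ\|^2\le\cD(G).
\end{equation}
All three energies are continuous on $W^{1,2}(\mu)$, and hence in the graph norm
of $\cL$.

\begin{lemma}\label{lem:MA}
Let $Q=\sum_a(D_aH)H^{-1}(D_aH)$. Then $Q\succeq0$ and
\begin{equation}\label{eq:sub}
  \cL H+Q\preceq\beta\,\Id
\end{equation}
pointwise. Moreover $\E Q\preceq\beta\,\Id$, $\E H\preceq\beta\,\Id$, and the
entries of $H$ belong to $W^{1,2}(\mu)$.
\end{lemma}

\begin{proof}
Differentiate $\log\det H=U(\nabla\phi)-V$ in $x_i$ and then in $x_j$:
\[
  H^{kl}\phi_{klij}-H^{kp}H^{lq}\phi_{kli}\phi_{pqj}
  =U_{kl}\phi_{ki}\phi_{lj}+U_k\phi_{kij}-V_{ij},
\]
where derivatives of $U$ are evaluated at $T$. Third derivatives of $\phi$ are
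symmetric in all indices, so
$H^{kp}H^{lq}\phi_{kli}\phi_{pqj}=H^{kp}(\partial_kH\,H^{-1}\partial_pH)_{ij}
=Q_{ij}$. With \eqref{eq:L} this becomes
\[
  \cL H+Q=\nabla^2V-H\,\nabla^2U(T)\,H,
\]
and \eqref{eq:sub} follows from the convexity of $U$.

Fix a unit vector $\theta$, and put $h=\ip{H\theta}{\theta}$ and
$q=\ip{Q\theta}{\theta}$. By Cauchy--Schwarz, $\sum_a(D_ah)^2\le hq$. For
$\chi\in C_c^\infty$ with $0\le\chi\le1$, multiply $\cL h+q\le\beta$ by $\chi^2$
and integrate by parts to get
\[
  \E\chi^2q\le\beta+2\bigl(\|h\|_\infty\,\cE(\chi)\,\E\chi^2q\bigr)^{1/2}.
\]
We can let $\chi\to1$ with $\cE(\chi)\to0$, because $H^{-1}$ is bounded. Thus
$\E q\le\beta$. It follows that $h\in W^{1,2}(\mu)$, and polarization gives the
same for every entry of $H$. Finally, $\E(\partial_\theta V)^2
=\E\,\partial_\theta^2V\le\beta$ and $\Cov(\nu)\preceq C_P(\nu)\Id=\Id$, so
\[
  \E h=\E\bigl[\ip{T^\circ}{\theta}\,\partial_\theta V\bigr]
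  \le\sqrt\beta\le\beta.\qedhere
\]
\end{proof}

The next lemma is a consequence of Kolesnikov's Bochner formula \cite{Kol14}. We
include the derivation from two flat identities, as in \cite{Mil}.

\begin{lemma}\label{lem:bochner}
For $f\in C_c^\infty(\R^n)$, the Riemannian Hessian $\nabla_g^2f$ satisfies
\[
  \E|\nabla_g^2f|_g^2\le\|\cL f\|^2-\tfrac12\cD(f).
\]
\end{lemma}

\begin{proof}
For a smooth compactly supported vector field $\eta$, two integrations by parts
give
\[
  \E(\dv_\mu\eta)^2=\E\Tr\bigl((D\eta)^2\bigr)+\E\ip{\nabla^2V\eta}{\eta}.
\]
Take $\eta=H^{-1}\nabla f$ and let $B_{ij}=\phi_{ijk}\eta_k$. Then
$D\eta=H^{-1}(\nabla^2f-B)$, and $\nabla^2V\succeq\Id$, so
\[
  \|\cL f\|^2\ge\E|\nabla^2f-B|_g^2+\cD(f).
\]
Apply the same identity to $\nu$ and the field $\nabla f\circ T^{-1}$, whose
Jacobian is $\nabla^2f\,H^{-1}$. Since $U$ is convex,
\[
  \|\cL f\|^2\ge\E|\nabla^2f|_g^2.
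\]
The Christoffel symbols of $g$ are $\frac12H^{kl}\phi_{ijl}$, so
$\nabla_g^2f=\nabla^2f-\frac12B$. Average the two inequalities and use the
convexity of $|\cdot|_g^2$.
\end{proof}

\subsection{Matrix fields and the extremizer}\label{sec:extremizer}
Let $\lambda$ be the least constant such that
\begin{equation}\label{eq:hardy}
  \E\Tr(HF^2)\le\lambda\bigl(\cE(F)+\|F\|^2\bigr)
\end{equation}
for all symmetric matrix fields $F\in W^{1,2}(\mu)$. It is positive and finite
because $H$ is bounded. Our aim is to show that $\lambda\le3\beta$. We need the
following inequality, for which we give a short proof through Lieb's theorem.

\begin{lemma}[Milman {\cite[Lemma~5]{Mil}}]\label{lem:kato}
For finite families $(X_a)$ and $(Y_a)$ of symmetric matrices,
\[
  \Bigl|\Bigl(\sum_aX_a^2\Bigr)^{1/2}-\Bigl(\sum_aY_a^2\Bigr)^{1/2}\Bigr|^2
  \le\sum_a|X_a-Y_a|^2.
\]
\end{lemma}

\begin{proof}
The function $(A,B)\mapsto\Tr(A^{1/2}B^{1/2})$ is jointly concave on positive
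semidefinite matrices \cite{Lieb}. It is homogeneous of degree one, and therefore
superadditive. Hence
\[
  \Tr\Bigl[\Bigl(\sum_aX_a^2\Bigr)^{1/2}\Bigl(\sum_aY_a^2\Bigr)^{1/2}\Bigr]
  \ge\sum_a\Tr\bigl[(X_a^2)^{1/2}(Y_a^2)^{1/2}\bigr]\ge\sum_a\Tr(X_aY_a).
\]
The last step follows by splitting $X_a$ and $Y_a$ into positive and negative
parts. Expanding the squares gives the lemma.
\end{proof}

\begin{lemma}\label{lem:second}
Every symmetric matrix field $G$ in the domain of $\cL$ satisfies
\begin{equation}\label{eq:second}
  \cE_H(G)\le\lambda\bigl(\|\cL G\|^2+\cE(G)-\tfrac12\cD(G)\bigr)
  \le\tfrac32\lambda\,\|\cL G\|^2
\end{equation}
and
\begin{equation}\label{eq:product}
  2(H*G,\cL G)\le2\,\cE_H(G)+\beta\|G\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Each term is continuous in the graph norm, so we may assume $G\in C_c^\infty$. Let
$F=(\sum_a(D_aG)^2)^{1/2}$. This field does not depend on the frame, and by
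Lemma~\ref{lem:kato} it is Lipschitz with compact support. At a point where $F$ is
differentiable, choose a frame whose covariant derivatives vanish there.
Lemma~\ref{lem:kato}, applied to difference quotients, gives at that point
\[
  \sum_b|D_bF|^2\le\sum_{a,b}|D_bD_aG|^2=\sum_{k,l}|\nabla_g^2G_{kl}|_g^2.
\]
By Lemma~\ref{lem:bochner}, $\cE(F)\le\|\cL G\|^2-\frac12\cD(G)$. Also
$\|F\|^2=\cE(G)$ and $\E\Tr(HF^2)=\cE_H(G)$. The first inequality in
\eqref{eq:second} is now \eqref{eq:hardy}. The second follows from
\eqref{eq:poincare}, because
\[
  \cE(G)=(\cL G,G^\circ)\le\tfrac12\|\cL G\|^2+\tfrac12\cD(G).
\]

For \eqref{eq:product}, note that $2\Tr(D_aH\,G\,D_aG)=\Tr(D_aH\,D_a(G^2))$.
Integrating by parts twice,
\[
  2(H*G,\cL G)=2\sum_a\bigl(D_a(HG),D_aG\bigr)
  =2\,\cE_H(G)+\E\Tr\bigl((\cL H)\,G^2\bigr).
\]
Since $G^2\succeq0$ and $\cL H\preceq\beta\,\Id$ by \eqref{eq:sub}, the last term
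is at most $\beta\|G\|^2$.
\end{proof}

\begin{proposition}\label{prop:lambda}
We have $\lambda\le3\beta$.
\end{proposition}

\begin{proof}
The embedding $W^{1,2}(\mu)\subset L^2(\mu)$ is compact and $H$ is bounded, so
equality holds in \eqref{eq:hardy} for some $F\ne0$. Its first variation in
symmetric directions shows that $F$ is in the domain of $\cL$ and
\begin{equation}\label{eq:EL}
  H*F=\lambda(\cL F+F).
\end{equation}
Insert \eqref{eq:EL} in \eqref{eq:product} with $G=F$, and use the first
inequality in \eqref{eq:second}:
\[
  2\lambda\bigl(\|\cL F\|^2+\cE(F)\bigr)
  \le2\lambda\bigl(\|\cL F\|^2+\cE(F)-\tfrac12\cD(F)\bigr)+\beta\|F\|^2.
\]
The leading terms cancel and leave $\lambda\,\cD(F)\le\beta\|F\|^2$. By
\eqref{eq:poincare},
\[
  \lambda\|F^\circ\|^2\le\beta\bigl(|\bar F|^2+\|F^\circ\|^2\bigr).
\]
Suppose that $\lambda>3\beta$. Then $\bar F\ne0$ and
\begin{equation}\label{eq:flat}
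  \|F^\circ\|^2\le\frac{3\beta}{2\lambda}\,|\bar F|^2.
\end{equation}

Now pair \eqref{eq:EL} with the constant field $\bar F$. Using
$\E H\preceq\beta\,\Id$, we get
\begin{equation}\label{eq:mean}
  \lambda|\bar F|^2=(H*\bar F,F)\le\beta|\bar F|^2+(H*\bar F,F^\circ).
\end{equation}
Write $F^\circ=\cL G$ with $G$ symmetric. As $H\in W^{1,2}(\mu)$, we may integrate
by parts. Cauchy--Schwarz, Lemma~\ref{lem:MA}, \eqref{eq:second} and
\eqref{eq:flat} then give
\begin{align*}
  (H*\bar F,F^\circ)
  &=\sum_a\bigl(H^{-1/2}(D_aH)\bar F,\;H^{1/2}D_aG\bigr)
  \le\bigl(\E\Tr(Q\bar F^2)\bigr)^{1/2}\,\cE_H(G)^{1/2}\\
  &\le\sqrt\beta\,|\bar F|\cdot\sqrt{3\lambda/2}\,\|F^\circ\|
  \le\tfrac32\beta|\bar F|^2.
\end{align*}
So \eqref{eq:mean} gives $\lambda\le\frac52\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Given $u$, solve $\cL z=u^\circ$ componentwise. Let $G$ be the symmetric matrix
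field whose first row and first column equal $z$ and whose other entries vanish.
The energy $\cE_H(G)$ is the sum of the energies of the columns of $G$, and
$\|\cL G\|^2\le2\|\cL z\|^2$. By \eqref{eq:second} and
Proposition~\ref{prop:lambda},
\[
  \cE_H(z)\le\cE_H(G)\le9\beta\|u^\circ\|^2.
\]
Since $\sum_a|H^{-1/2}D_au|^2=|H^{-1/2}\,Du\,H^{-1/2}|^2$, it follows that
\[
  \|u^\circ\|^2=\E\sum_a\ip{H^{-1/2}D_au}{H^{1/2}D_az}
  \le\bigl\|H^{-1/2}\,Du\,H^{-1/2}\bigr\|\cdot3\sqrt\beta\,\|u^\circ\|.
\]
This is \eqref{eq:key} in our normalization.
\end{proof}

\section{Proof of Proposition~\ref{prop:w2}}

We first show that the Lipschitz constant with respect to $W_2$ is infinite in the
plane. Fix a nonzero $\chi\in C_c^\infty(\R^2)$. For a large integer $k$, set
\[
  w=\chi(x)\sin(kx_1),\qquad h=(x_2-\partial_2)w,\qquad
  \zeta=\bigl((\partial_2-x_2)\partial_1w,\;(x_1-\partial_1)\partial_1w\bigr).
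\]
The operators $\partial_1-x_1$ and $\partial_2-x_2$ commute, so
$\dv_\gamma\zeta=0$ and the flow $\Phi_t$ of $\zeta$ preserves $\gamma$. Note that
$\zeta_1=-\partial_1h$. The function $(x_2-\partial_2)\chi$ is not identically
zero. Therefore $\|\partial_1h\|\ge c_1k$ and $\|\partial_2h\|\le c_2$ in
$L^2(\gamma)$ for large $k$, where $c_1,c_2>0$ depend only on $\chi$. Choose
$\tau\in(0,1]$ with $\tau\|\zeta_2\|\le1$, and define
\[
  T_t(x)=(x_1,\tau x_2)+t\nabla h(x),\qquad\nu_t=(T_t)_\#\gamma.
\]

For small $t>0$ the map $T_t$ is the gradient of a uniformly convex function, so
it is the Brenier map onto $\nu_t$. The potential of $\nu_t$ differs from that of
the Gaussian measure $\nu_0$ by a function that is supported in a fixed compact
set and tends to zero in $C^2$. For small $t$ its Hessian is thus at least
$\frac14\Id$, so $\nu_t$ is log-concave and $\sigma(\nu_t)\le2$. We have
$\|T_t-T_0\|\ge c_1kt$. On the other hand, $(T_0,T_t\circ\Phi_t)$ couples $\nu_0$
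with $\nu_t$, and uniformly on $\R^2$,
\[
  T_t\circ\Phi_t-T_0=t\,(0,\;\partial_2h+\tau\zeta_2)+O(t^2).
\]
Hence $W_2(\nu_0,\nu_t)\le(c_2+2)t$ for small $t$.

Take $k$ large and then $t$ small, so that $d=\|T_t-T_0\|\le1$ and
$W_2(\nu_0,\nu_t)\le\varepsilon d/2$. Pass to the $N$-fold products of $\nu_0$ and
$\nu_t$, where $N=\lceil d^{-2}\rceil$. Their Brenier maps are the products of the
planar maps, and $\sigma$ is unchanged. The distance between the maps is
$\sqrt N\,d\ge1$, while the Wasserstein distance is at most
$\sqrt N\,\varepsilon d/2\le\varepsilon$.\qed

\appendix
\section{Regularity and approximation}

This appendix contains the analytic facts quoted above.

\begin{lemma}\label{lem:regular}
If $\nu$ is regular, then $T_\nu$ is a smooth diffeomorphism of $\R^n$ and
\[
  \sqrt{\kappa/M}\,\Id\preceq DT_\nu\preceq\sqrt{\beta/m}\,\Id.
\]
The operator $\cL$ is essentially self-adjoint on $C_c^\infty(\R^n)$. Its form
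domain is $W^{1,2}(\mu)$, which embeds compactly in $L^2(\mu)$, and its range is
the space of centered functions.
\end{lemma}

\begin{proof}
The bounds are Caffarelli's contraction theorem \cite{Caf}, in the form given in
\cite{CP}, applied to $T_\nu$ and to its inverse. The potential is then a
uniformly convex solution of a Monge--Amp\`ere equation with smooth positive data,
and it is smooth by interior regularity \cite{Fig}. The metric $g$ is comparable
to the Euclidean metric and hence complete, which gives essential self-adjointness
\cite[Section~3.2]{BGL} and identifies the form domain. The embedding is compact
because $\frac14|\nabla V|^2-\frac12\Delta V\to\infty$ at infinity by
\eqref{eq:source}. So $\cL$ has discrete spectrum, and its kernel consists of the
constants.
\end{proof}

\begin{lemma}\label{lem:continuity}
If $\nu_k\to\nu$ in $W_2$, then $T_{\nu_k}\to T_\nu$ in $L^2(\mu)$ and
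$\sigma(\nu_k)\to\sigma(\nu)$.
\end{lemma}

\begin{proof}
The maps converge in $\mu$-probability \cite[Corollary~5.23]{Vil}. Their $L^2$
norms converge because second moments do.
\end{proof}

\begin{lemma}\label{lem:approx}
Theorem~\ref{thm:entropy} for regular targets implies the general case.
\end{lemma}

\begin{proof}
The measures $\nu_i*\gamma_\varepsilon$ have densities $e^{-U_i}$ with $U_i$
smooth and $0\preceq\nabla^2U_i\preceq\varepsilon^{-1}\Id$. Convolution does not
increase $J$. Multiply both densities by $e^{-\eta|y|^2/2}$ and normalize, to
obtain regular measures $\nu_0^\eta,\nu_1^\eta$. We have
\[
  J(\nu_0^\eta,\nu_1^\eta)=\int(U_0-U_1)\dd(\nu_1^\eta-\nu_0^\eta),
\]
and $U_0-U_1$ grows at most quadratically. By dominated convergence this tends to
$J(\nu_0*\gamma_\varepsilon,\nu_1*\gamma_\varepsilon)$ as $\eta\to0$. Apply the
theorem to the regular pair, let $\eta\to0$ and then $\varepsilon\to0$, and use
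Lemma~\ref{lem:continuity}.
\end{proof}

\begin{lemma}\label{lem:bodies}
The inequality \eqref{eq:gronwall} holds for $0<t_0<t_1<1$ when $\nu_t$ is uniform
on $K_t=(1-t)K+tL$ and $\Psi(t)=\log|K_t|$.
\end{lemma}

\begin{proof}
Suppose that $K$ and $L$ lie in the centered ball of radius $R$, and let $h_t$ be
the support function of $K_t$. It is affine in $t$ and $R$-Lipschitz. Let
$U_t^\varepsilon$ be the Legendre transform of
\[
  \psi_t^\varepsilon(z)=(h_t*\gamma_\varepsilon)(z)+\tfrac\varepsilon2|z|^2.
\]
Then $U_t^\varepsilon(y)$ is a supremum of affine functions of $(t,y)$, so it is
jointly convex. The Hessian of $\psi_t^\varepsilon$ lies between
$\varepsilon\,\Id$ and $(\varepsilon+R/\sqrt\varepsilon)\,\Id$. The associated
measures $\nu_t^\varepsilon$ are therefore regular with bounds independent of $t$,
and \eqref{eq:gronwall} applies to them.

From $|h_t*\gamma_\varepsilon-h_t|\le R\sqrt{n\varepsilon}$ we get
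\[
  \Bigl|U_t^\varepsilon(y)-\frac{\operatorname{dist}(y,K_t)^2}{2\varepsilon}\Bigr|
  \le R\sqrt{n\varepsilon}.
\]
Hence, as $\varepsilon\to0$, we have $\nu_t^\varepsilon\to\nu_t$ in $W_2$ and
$\Psi_\varepsilon(t):=\log\int e^{-U_t^\varepsilon}\to\Psi(t)$ for every $t$. The
functions $\Psi_\varepsilon$ are concave and $\Psi$ is smooth, so the right
derivatives converge on $(0,1)$. Lemma~\ref{lem:continuity} allows us to pass to
the limit in \eqref{eq:gronwall}.
\end{proof}

\end{document}
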